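\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pf}{\noindent {\it Proof:} }
\newcommand{\eop}{\hfill $\Box$\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Milnor fillable real contact 3-manifolds]{Milnor fillable real contact 3-manifolds are links of real singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K33, 32S25; Secondary 57M60, 14P25}

\begin{abstract}
We prove that every anti-contact involution of a Milnor fillable contact 3-manifold is the complex conjugation on the link of a real normal surface singularity. We also prove that a real 3-manifold carries at most one Milnor fillable real contact structure up to equivariant contactomorphism. This is the real counterpart of the theorem of Caubel, N\'emethi and Popescu-Pampu. Both results come from a classification of real tight structures with negatively twisting fibres on negative definite plumbings. As a by-product, a real tight lens space is the link of a real singularity exactly when it is universally tight.
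\end{abstract}

\maketitle

\section{Introduction}

A real 3-manifold is a closed, connected, oriented 3-manifold $M$ with an orientation preserving involution $c\neq\mathrm{id}$. A positive cooriented contact structure $\xi$ on it is real if $c$ preserves $\xi$ and reverses its coorientation. The motivating examples come from real singularities, that is, normal complex surface singularities with an antiholomorphic involution. (By \cite{ar} such a germ is defined by real polynomials.) The link of a real singularity, with its conjugation and its complex tangencies, is a real contact manifold. A real contact manifold is real Milnor fillable if it is equivariantly contactomorphic to such a link. It is Milnor fillable if, forgetting $c$, it is contactomorphic to the link of a complex singularity.

Without the involution, Milnor fillability is well understood. The links are the negative definite plumbings \cite{gr}. Each has exactly one Milnor fillable contact structure up to contactomorphism \cite{cnp}, and this structure is universally tight \cite{lo}.

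Much less has been known with the involution. Every real 3-manifold has a real contact structure \cite{co}, and the real tight 3-ball was studied in \cite{os} and \cite{to}. Onaran and \"Ozt\"urk \cite{oo} raised the problem of real Milnor fillability: when contact topology gives no obstruction, is a real tight manifold the link of a real singularity? They studied $S^3$ and the lens spaces $L(p,\pm1)$. The difficulty is that an isotopy between two real contact structures need not be equivariant. So a single contact structure might have many real forms, even for one smooth involution.

We solve this problem for all singularities. The real part of $c$ is allowed to be empty.

\begin{theorem}\label{main}
A real contact 3-manifold is real Milnor fillable if and only if it is Milnor fillable.
\end{theorem}

\begin{theorem}\label{unique}
Up to equivariant contactomorphism, a real 3-manifold $(M,c)$ carries at most one Milnor fillable real contact structure. It carries one if and only if $(M,c)$ is equivariantly diffeomorphic, preserving orientation, to the link of a real singularity.
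\end{theorem}

Thus the real forms of the contact structure on a link are classified by smooth topology. If $\pi_1M$ is infinite, they correspond to the conjugacy classes of involutions that reverse the fibres of the plumbing (Section~\ref{constr}). Each real form has a real symplectic filling, namely a resolution. All its invariants, such as the Thurston--Bennequin numbers of the real part, depend only on $(M,c)$. For lens spaces we obtain

\begin{coro}\label{lens}
A real tight $L(p,q)$ is real Milnor fillable if and only if it is universally tight. If it is, and its real part is nonempty, then it is the link of $\C^2/\Z_p$ with the involution $(z,w)\mapsto(\bar z,\bar w)$ or, when $q^2\equiv1 \pmod p$, possibly with $(z,w)\mapsto(\bar w,\bar z)$.
\end{coro}

In Section~\ref{prel} we isolate three properties of Milnor fillable structures that do not involve $c$. Section~\ref{tori} treats real solid tori and thick tori. In Section~\ref{class} we show that the three properties determine a real tight structure (Theorem~\ref{rigid}). We first make the fibres Legendrian outside some solid and thick tori. A linking number then forces all of these to have the same sign. Finally we deform the Legendrian fibrations into connections, one vertex at a time. In Section~\ref{constr} we construct the singularity.

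The use of Legendrian fibres of maximal negative twisting goes back to Giroux \cite{gi3}, and was developed for Seifert manifolds by Ghiggini \cite{gh} and Massot \cite{ma}. Cavallo and Matkovi\v{c} \cite{cm} recently classified the negative-twisting structures on negative definite Seifert manifolds. These works do not involve an involution. Attaching bypasses in symmetric pairs is an idea of \cite{os,oo}. The linking invariant of two vector fields is also known; see \cite{du}.

\section{Preliminaries}\label{prel}

\subsection{Real convex surfaces}
We use convex surface theory as in \cite{gi1,ho}. A subset is {\em symmetric} if it is invariant or disjoint from its image. In the second case every construction is understood to be copied by $c$. Isotopies of real objects are equivariant, and 1-forms defining contact structures or foliations satisfy $c^*\alpha=-\alpha$.

If $c$ preserves an invariant convex surface and its orientation, then averaging gives an invariant transverse contact vector field. So the dividing set is invariant, and it contains the real points. Gray's theorem, the neighbourhood theorems and Giroux's flexibility are proved by linear interpolation and Moser's method, so they hold equivariantly (compare \cite{os,to}). We use flexibility in the following form. Cut $M$ along symmetric convex surfaces, and deform the real contact structure on a piece, keeping the boundary convex with the same dividing set. Then the reglued structure changes only by an isotopy.

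The next lemma is due to \"Ozt\"urk and Salepci \cite{os}. Since \cite{to} arrives at a different count of isotopy classes, we include a proof of the statement we need.

\begin{lemma}\label{ball}
Let $c$ be a rotation of the ball $B$. Two real tight structures that agree near a convex $\partial B$ are equivariantly contactomorphic relative to $\partial B$.
\end{lemma}

\pf The real arc $\gamma$ is Legendrian. Choose an invariant disk $\Delta=F\cup cF$ containing $\gamma$, whose boundary is Legendrian and meets the dividing curve only at the ends of $\gamma$. Relative to $F$, the twisting along $F\cap\partial B$ is $-\frac12$. Since $tb(\partial F)\le-1$, the twisting along $\gamma$ is $\frac12-m$ for some integer $m\geq1$. So we can put $\Delta$ in standard position along $\gamma\cup\partial\Delta$, and make it convex by perturbing $F$.

The dividing set of $F$ has $m$ arcs, and only one of their endpoints is off $\gamma$. If $m\geq2$, some arc has both ends on $\gamma$ and closes up with its image, which contradicts tightness. Hence $m=1$, and the two structures can be made to agree near $\partial B\cup\Delta$. Now apply Eliashberg's uniqueness theorem \cite{el} to one of the two half-balls. \eop

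\subsection{Plumbings}
Let $X$ be a normal surface singularity with link $M$. We always use the resolution $\tilde X$ obtained from the minimal good resolution by blowing up every double point of the exceptional divisor. If $X$ is smooth we use a single blow-up. Let $E_v$ be the exceptional curves, $b_v=-E_v^2$ and $Q=-(E_v\cdot E_w)$. All entries of $Q^{-1}$ are positive.

The link is a union of circle bundles over the punctured curves $E_v$. They are glued along tori $T_e$, one for each edge $e=vw$ of the dual graph. The fibres $f_v$ are oriented by the complex structure, and $f_v,f_w$ form a basis of $H_1(T_e)$. Fibres are torsion in $H_1(M)$, and disjoint fibres have rational linking number
\begin{equation}\label{link}
\lk(f_v,f_w)=(Q^{-1})_{vw}>0 .
\end{equation}
Let $R$ be a nowhere zero vector field that is tangent to the fibres, except that near $T_e$ it turns from $f_v$ to $f_w$ through their positive combinations.

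By Popescu-Pampu \cite{pp}, the oriented manifold $M\neq S^3$ determines this plumbing structure up to isotopy. The orientations of the fibres are then determined up to a simultaneous reversal.

If $X$ is real, its involution lifts to $\tilde X$. So $c$ preserves the plumbing structure and reverses the fibres. Because of the blow-ups, no edge joins $v$ to $v$ or to $c(v)$.

For a convex torus $T$ in a tight manifold, let $\delta(T)\in H^1(T;\Z)$ be the class, defined up to sign, such that a curve $\sigma$ in minimal position meets the dividing set in $2|\delta(T)(\sigma)|$ points. If there are $2k$ dividing curves, $\delta(T)$ is $k$ times a primitive class.

\begin{lemma}\label{three}
Every Milnor fillable contact structure $\xi$ on $M$ is tight and satisfies:
\begin{enumerate}
\item[(N1)] $\xi$ is homotopic to a plane field transverse to $R$.
\item[(N2)] Every Legendrian knot isotopic to a fibre has negative twisting with respect to the fibration.
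\item[(N3)] If $T$ is a convex torus isotopic to $T_e$, $e=vw$, then $\delta(T)(f_v)$ and $\delta(T)(f_w)$ are nonzero and have the same sign.
\end{enumerate}
\end{lemma}

\pf For $S^3$ this follows from the uniqueness of the tight structure and Bennequin's inequality. Otherwise, by \cite{pp} we may assume that $\xi$ is the contact structure of $X$ itself. By \cite{cnp}, $\xi$ is supported by the Milnor open book of a function whose divisor on $\tilde X$ is $\sum m_vE_v$ plus disjoint transversal curves, at least one through each $E_v$. The binding consists of fibres, and $R$ is positively transverse to the pages. So $R$ is homotopic to a Reeb field, which gives (N1).

If (N2) fails, then after stabilizing we have a Legendrian $f_v$ with twisting $0$. A neighbourhood of the exceptional set in the minimal resolution is a Stein filling of $\xi$ after a deformation \cite{bo}, so in particular $\xi$ is tight. Attach a Weinstein handle along our knot. The result embeds in a minimal surface $Z$ of general type with $b^+>1$ \cite{lm}.

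The core of the handle and a normal disk of $E_v$ form a smooth sphere $S$ in a blow-up of $Z$, with $S^2=-1$ and $S\cdot E_u=\pm\delta_{uv}$. By \cite{fm}, $\pm S$ is homologous to the total transform $e$ of one of the blow-ups. But $e\cdot E_u$ takes both signs. It is $-1$ for the curve created by that blow-up, and it is positive for a curve through its centre. This contradiction proves (N2).

A page meets $T_e$ in curves annihilated by the class with values $m_v,m_w>0$ on $f_v,f_w$. Such a curve is non-isolating on the page, so it has a Legendrian realization with twisting $0$. Hence (N3) holds for one convex torus isotopic to $T_e$. Any other is reached by a sequence of convex tori in which consecutive ones bound a thick torus \cite{col}. A thick torus contains convex tori of all slopes in an arc joining its boundary slopes \cite{ho}. By (N2) this arc contains neither $f_v$ nor $f_w$, so (N3) is preserved along the sequence. \eop

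\section{Real tight solid tori and thick tori}\label{tori}

In this section tori have a homology basis $f,g$, and in a solid torus $g$ is the meridian. On an invariant torus $c$ acts as $-\mathrm{id}$. On an invariant thick torus it acts as $-\mathrm{id}\times\mathrm{id}$, and on an invariant solid torus it is the hyperelliptic involution, called $c_1$ in \cite{oo}. Invariant tori parallel to the boundary cut these into pieces of the same kind \cite{ms}.

We assume that the structures are tight and that no convex torus parallel to the boundary has dividing curves of class $f$. We normalize $\delta(T)$ by $\delta(T)(f)>0$. The {\em slope} of a class $\beta$ with $\beta(f)>0$ is $x(\beta)=\beta(g)/\beta(f)$. We move through a thick torus in the direction in which slopes decrease, and through a solid torus towards the core.

\subsection{Signs}
The {\em standard model} is $\ker(dy+x\,ds)$, where $y$ and $s$ are angles along $f$ and $g$ and $x$ is the third coordinate. For $x=r^2\geq0$ it closes up to a solid torus.

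Let $B$ be a layer from a convex torus $T'$ to a convex torus $T''$, and let $e(B)\in H^1(T')$ be its relative Euler class \cite{ho}. Its value on $\sigma$ is $\chi(R_+)-\chi(R_-)$ for a convex annulus bounded by rulings of class $\sigma$, and it is additive. We fix orientations so that $e(B)=\delta(T')-\delta(T'')$ for layers between convex graphs in the standard model. We call $B$ {\em positive} if this equation holds and {\em negative} if it holds with the opposite sign.

For a solid torus with $\delta(g)=p\geq1$, the Euler number of a meridian disk $D$ satisfies $|e(D)|\le p-1$. We call it positive if $e(D)=p-1$ and negative if $e(D)=1-p$. The involution preserves signs, since it reverses both $f$ and the coorientation.

Consider a bypass that lowers the number of dividing curves or changes the slope. Its layer is a region of the standard model, with one of the two coorientations. Its sign is determined by the orientation of the dividing curve that the attaching arc {\em straddles}, that is, crosses at its midpoint.

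\begin{lemma}\label{solid}
Two positive real tight solid tori that agree near their convex boundary are equivariantly contactomorphic relative to the boundary. The same holds without the involution.
\end{lemma}

\pf Take a convex meridian disk $D$ disjoint from $cD$. Since $e(D)=p-1$, every dividing arc cuts off a half-disk of a prescribed sign. So the structures can be made to agree near $D\cup cD$. Apply Lemma~\ref{ball} to the two remaining balls. Without the involution, apply \cite{el}. \eop

\subsection{Pairs of bypasses}
Let $T$ be an invariant convex torus with dividing curves $\Gamma_j$, $j\in\Z/2k$, numbered cyclically so that $c\Gamma_j=\Gamma_{-j}$. Let $F$ be a convex disk or annulus, disjoint from $cF$, that starts on a ruling of $T$ meeting the dividing set at least four times. Suppose that $F$ contains a bypass for $T$ along an arc $a$ straddling $\Gamma_j$. Attaching it together with its image gives an invariant convex torus $T'$.

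\begin{lemma}\label{pair}
\begin{enumerate}
\item[(a)] If $k\geq3$, or if $k=2$ and $j$ is even, then $T'$ has the same slope as $T$ and fewer dividing curves.
\item[(b)] If $k=2$ and $j$ is odd, then $T'$ has two dividing curves. The layer consists of a non-rotative layer and a basic slice of the same sign.
\item[(c)] Let $k=1$. Either $T'$ has two dividing curves, and the layer is one basic slice or two of the same sign; or $T'$ has four. In the last case any further pair attached to $T'$ is of type (a), and the two pairs together form a basic slice.
\end{enumerate}
\end{lemma}

\pf If $k\geq2$, the first bypass merges $\Gamma_{j-1},\Gamma_j,\Gamma_{j+1}$ into one curve. If $j\in\{0,k\}$, then $ca$ is parallel to $a$ and the second bypass is trivial. If $j\notin\{0,k\}$ and $k\geq3$, then $ca$ still meets three distinct curves and lowers their number again. This proves (a).

In case (b), $ca$ straddles $\Gamma_{-j}$ and has both ends on the merged curve, so it changes the slope. The signs agree because $\Gamma_j$ and $\Gamma_{-j}$ have the same orientation.

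If $k=1$, the first bypass gives a basic slice. The second is trivial, or changes the slope, or creates two more curves. Both arcs straddle $\Gamma_j$. The part of $\Gamma_j$ away from $a$ lies on a new dividing curve with the coherent orientation, so a second slice has the sign of the first.

Suppose $T'$ has four curves. The two bypasses are undone by a symmetric pair on the other side of $T'$. By (a) this pair straddles the odd curves, since undoing it changes the slope. A further bypass straddling an odd curve could be slid to the same arc as one of these, and the two would form an overtwisted disk. So a further pair is of type (a). It leaves two dividing curves with a slope adjacent to that of $T$, and such a layer is a basic slice. \eop

\subsection{Bridges}
A nowhere zero 1-form $\beta$ on a torus is {\em monotone} if its foliation is a suspension. The asymptotic direction and the coorientation then define a cohomology class up to a positive factor. We require it to be positive on $f$, and write $x(\beta)$ for its slope.

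Write $\beta>\beta'$ if $\beta'\wedge\beta$ is everywhere positive for the orientation $(f,g)$. Then $(1-t)\beta+t\beta'$ is a contact form on $T^2\times[0,1]$, which we call a {\em collar}. If $x<x(\beta)$, there is a closed form $\omega$ of slope $x$ with $\beta>\omega$: average any closed form of that slope along the foliation for a long time. The same holds with both inequalities reversed. These forms make up a convex set, so they can be taken anti-invariant.

For a convex torus $T$, let $\F(T)$ be the set of monotone forms whose foliation is divided by the given dividing set. Such a foliation has exactly one closed leaf in each complementary annulus. The set $\F(T)$ is path connected. Indeed, after an isotopy two such foliations have the same closed leaves and a common Lyapunov function, and then we can interpolate linearly.

Give the boundary of a layer foliations in $\F$. Comparison with the standard model shows that the layer is positive exactly when $\xi$ has a nowhere zero section transverse to the boundary. For a solid torus, the Euler number of $\xi$ on $D$, relative to the lift of a constant vector field on $D$, is $p-1-e(D)$ up to a universal sign.

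Let $\beta_0,\beta_1$ be monotone forms on $T_0,T_1$. A {\em bridge} from $\beta_0$ to $\beta_1$ is a union of two collars, from $\beta_0$ to a closed form $\omega_0$ and from a closed form $\omega_1$ to $\beta_1$. They are glued by a diffeomorphism $h\colon T_0\to T_1$ with $h^*\omega_1=\omega_0$, in a prescribed isotopy class.

\begin{lemma}\label{bridge}
\begin{enumerate}
\item[(a)] Suppose a real contact structure on $T^2\times I$ is positively transverse to an invariant fibration of the tori $T^2\times\{t\}$ by circles of class $f$. If its boundary slopes are distinct, it is a bridge.
\item[(b)] If $x(\beta_0)>x(\beta_1)$, the bridges from $\beta_0$ to $\beta_1$ form a nonempty connected set. Along any path of such pairs $(\beta_0,\beta_1)$, a given bridge extends to a path of bridges.
\item[(c)] Let $\beta$ be a monotone form of positive slope on the boundary of a fibred solid torus, positive on the fibres. Then $\beta$ bounds a positive real tight structure transverse to the fibres. It is the union of a thin tube $\{r\le\varepsilon\}$ of the standard model and a bridge.
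\end{enumerate}
The same statements hold without the involution.
\end{lemma}

\pf (a) Choose coordinates in which $\partial_t$ is the Legendrian lift from the base annulus. The contact form becomes $dy+a\,ds$ with $\partial_ta<0$. The slope of $T^2\times\{t\}$ is continuous in $t$, so it is Diophantine for some $t$. By the Herman--Yoccoz theorem \cite{yo} this foliation is defined by a closed form. That form is unique up to scale, hence anti-invariant. The two sides are collars after a pointwise change of $t$.

(b) Normalize closed forms to have period $1$ on $f$. The slope of the $\omega_i$ ranges over an interval, and each $\omega_i$ ranges over a convex set. Choose auxiliary closed forms $\omega_i'<\omega_i$ in a common class; these again range over convex sets. Then $h$ is determined by $h^*\omega_1'=\omega_0'$ and the image of one point, and every $h$ arises in this way. In the invariant case we use a real point, whose image is prescribed by the isotopy class. The claims follow by partitions of unity.

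(c) Take a closed form of slope $0$ that is positive on the fibres. Average it along a fibre preserving flow that directs the foliation, and then under $c$. The result $dy$ is still positive on the fibres, and $\beta$ is a multiple of $dy+a\,ds$ with $a>0$. Take the solid torus $\{r^2\le a(s,y)\}$ in the standard model, and apply (a) outside a thin tube. \eop

A path of pieces and bridges gives a path of closed real contact manifolds. By Gray's theorem its ends are equivariantly contactomorphic.

\section{Classification on links}\label{class}

\begin{theorem}\label{rigid}
Let $(M,c)$ be the link of a real singularity. Any two real tight structures on $M$ that satisfy (N1)--(N3) are equivariantly contactomorphic.
\end{theorem}

We fix such a structure $\xi$ and deform it to a model that depends only on the plumbing. The coorientation does not matter, since $c$ itself carries $\xi$ to $-\xi$.

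\subsection{Legendrian fibres}
Choose a non-real point on each $E_v$, together with its image. Thus an invariant curve gets two points and any other curve gets one. Choose an invariant graph in $\bigcup E_v$ with these vertices, which cuts each $E_v$ into disks containing at most one double point each. We require every edge of the graph either to avoid the real points or to be invariant with one real point. Let $S_v\subset E_v$ be a regular neighbourhood of the graph.

Consider the invariant Legendrian links that are equivariantly isotopic to the union of the fibres over the vertices. By (N2), the components over $E_v$ have twisting $-n_v<0$. Choose such a link that minimizes $\sum n_v$.

\begin{lemma}\label{fibred}
After an isotopy, all fibres of the part $P_v$ of $M$ over $S_v$ are Legendrian, with twisting $-n_v$.
\end{lemma}

\pf A standard neighbourhood of each component of the link is fibred by Legendrian circles. The vertical annuli over the edges of the graph join rulings of these neighbourhoods, and we make them convex. For an invariant annulus, first make its invariant core circle Legendrian with negative twisting. To do so, use an equivariant Darboux chart at its two real points and approximate one half of the circle. Then put the annulus in standard position along the core and perturb one half of it.

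By (N2) no annulus has a closed dividing curve. A boundary-parallel arc and its image would destabilize the link equivariantly, against minimality. So all dividing arcs cross the annuli. By flexibility the annuli are then ruled by Legendrian fibres, and so are their invariant neighbourhoods. \eop

The components of the complement of $\bigcup P_v$ will be called {\em pieces}. There is a thick torus for each edge of the dual graph, and the other pieces are solid tori. For a component $T$ of $\partial P_v$, put $f=f_v$. Let $g=g_T$ be $f_w$ if $T$ lies on the edge $vw$, and the meridian if $T$ bounds a solid torus. The pieces are of the kind considered in Section~\ref{tori}, and slopes decrease as we move away from $P_v$. Also
\begin{equation}\label{euler}
\textstyle\sum_T g_T=b_vf_v\quad\text{in } H_1(P_v).
\end{equation}

A symmetric convex torus carries a symmetric set of Legendrian fibres with twisting $-\delta(f)$. So minimality gives:
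\begin{enumerate}
\item[(M)] If $T'$ is a symmetric convex torus in a piece adjacent to $P_v$, parallel to its boundary, then $\delta(T')(f_v)\geq n_v$.
\end{enumerate}
The torus $T\subset\partial P_v$ is convex with $\delta(T)(f_v)=n_v$. Put $p_T=\delta(T)(g_T)$. If $T$ lies on the edge $vw$, then (N3) and (M) give
\begin{equation}\label{pn}
p_T\geq n_w .
\end{equation}
If $T$ bounds a solid torus, then $p_T\geq1$. Otherwise that solid torus would be overtwisted or would contain a fibre with twisting $0$.

\subsection{Stripping-off the pieces}
Call a piece {\em trivial} if it is a standard neighbourhood of a Legendrian fibre or a thick torus with an $I$-invariant structure. To a layer $B$ from $T'$ to $T''$, with classes $\delta'$ and $\delta''$, we attach the homology class
$$\gamma(B)=(\delta'-\delta'')(g)\,f+(\delta''-\delta')(f)\,g .$$
On an edge this is the same whether computed from $v$ or from $w$. For a solid torus $B$ with boundary class $\delta'$ we put $\gamma(B)=(\delta'(g)-1)f$.

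\begin{lemma}\label{strip}
A nontrivial thick piece has distinct boundary slopes. Every nontrivial piece $Y$ is cut by symmetric convex tori into {\em blocks} $B$, each positive or negative, with $\gamma(B)=af+a'g\neq0$ and $a,a'\geq0$. If $Y$ is a solid torus, then $a>0$.
\end{lemma}

\pf Let $Y$ be a thick piece from $T_0\subset\partial P_v$ to $T_1\subset\partial P_w$. Let $A\subset Y$ be a convex annulus between rulings of class $f_v$, disjoint from $cA$. As in Lemma~\ref{fibred}, it has no closed dividing curve and no boundary-parallel arc at $T_0$.

Suppose the boundary slopes are equal. The classes $\delta(T_0)=(n_v,p_{T_0})$ and $\delta(T_1)=(p_{T_1},n_w)$ are then proportional, so by \eqref{pn} they are equal. Thus all dividing arcs cross $A$. Cut $Y$ along $A$, and along $cA$ if $Y$ is invariant. The resulting solid tori have $p\geq1$, and edge rounding gives $\sum(p-1)=\delta(T_0)(g)-\delta(T_1)(g)=0$. By Lemma~\ref{solid} they are fibred by Legendrian circles. So $Y$ is a fibrewise cover of the unit cotangent bundle of an annulus, and it is trivial. Likewise a solid piece with $p_T=1$ is trivial.

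Now let $Y$ be nontrivial. If $Y$ is not invariant, then by (M) its boundary tori have two dividing curves, and we factor it into basic slices as in \cite{ho}. Suppose $Y$ is invariant. Lemma~\ref{pair} applies to an invariant torus $T$ whenever the rest of $Y$ is a solid torus with $\delta(T)(g)\geq2$ or a thick torus with distinct boundary slopes. In the first case $F$ is a meridian disk. In the second, $F$ is an annulus whose class $\sigma$ is a Farey neighbour of the far slope, just beyond it, and the imbalance principle gives the bypass.

First attach one pair at each boundary torus that has more than two dividing curves. By (M) it is of type (b). If the rest of $Y$ is non-rotative after $T_0$ has been treated, then (M) shows that $T_1$ has only two dividing curves, so nothing is needed at $T_1$.

Next attach pairs repeatedly, using Lemma~\ref{pair}(c). In the thick case we fix $\sigma$ so that the far slope is its only neighbour among the slopes in $Y$. Then the imbalance persists until we reach that slope with two dividing curves. Each pair lowers the intersection number of the dividing set with $\partial F$, so the process stops, at the far slope or at $\delta(g)=1$.

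Thus $Y$ consists of basic slices, a standard solid torus if $Y$ is solid, and possibly non-rotative layers at the ends. Each of these layers has the sign of the adjacent slice. The sign changes only along invariant tori, and in a solid torus these have $\delta(g)\geq2$. Now shorten the Farey path of the slices to a minimal one. Two slices that merge into one have the same sign, by additivity of $e$. So in both cases we obtain a minimal path $\delta_0,\dots,\delta_r$ of primitive classes, in which the sign changes only at vertices realized by symmetric tori. Cut along these tori.

By minimality $\delta_{j-1}+\delta_{j+1}=c_j\delta_j$ with $c_j\geq2$. Hence $\delta_j(f)$ and $\delta_j(g)$ are convex sequences. At a cutting torus, (M) gives $\delta_j(f)\geq n_v\geq\delta_0(f)$, so $\delta_j(f)$ does not decrease from there on. Together with \eqref{pn}, this shows that $\delta(f)$ does not decrease along the boundary and cutting tori, taken in order. So $a'\geq0$. On an edge, the same argument from the other end gives $a\geq0$. In a solid torus the convex sequence $\delta_j(g)$ ends at its minimum $1$, so it decreases strictly until it reaches $1$. This gives $a>0$. \eop

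\subsection{All signs agree}

\begin{lemma}\label{signs}
All blocks of all nontrivial pieces have the same sign.
\end{lemma}

\pf We may take $R$ tangent to the fibres on the $P_v$ and on the solid pieces, and rule every boundary or cutting torus in the direction of $R$. A positive block is a union of regions of the standard model, in which the contact form is positive on $R$. So $\xi$ is homotopic to a plane field $\ker\alpha$ with $\alpha(R)\geq0$ on the positive blocks, $\alpha(R)\leq0$ on the negative blocks, and $\alpha(R)=0$ elsewhere. The homotopy is constant on the boundary and cutting tori.

Let $\nu$ be the unit normal of a generic such plane field, and project it to a section of $R^\perp$. The zero set is an oriented link $C_+\sqcup C_-$, where $\nu$ is a positive multiple of $\pm R$ on $C_\pm$. So $C_+$ lies in the positive blocks and $C_-$ in the negative ones.

On a convex torus $T$ ruled by $R$, the section has no zeros. It winds relative to the transverse direction with class $\delta(T)$, up to a universal sign. Hence the zeros in a block $B$ are homologous in $B$ to $\gamma(B)$, up to a universal sign, and
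$$\lk(C_+,C_-)=\sum_{B\ \text{positive}}\ \sum_{B'\ \text{negative}}\lk(\gamma(B),\gamma(B')).$$

Every term is positive, by \eqref{link} and Lemma~\ref{strip}. This is immediate if $B$ and $B'$ lie in different pieces. If they lie in the same piece, there is one correction to \eqref{link}. A curve $g$ nearer to $P_v$ and a curve $f$ farther from it link once more, positively.

On the other hand, a generic homotopy of $\nu$ moves $C_+$ and $C_-$ by disjoint cobordisms, so it preserves $\lk(C_+,C_-)$. By (N1) we can reach a field for which one of the two links is empty. So the sum has no terms. \eop

Replacing $\xi$ by $-\xi$ if necessary, we assume that all pieces are positive.

\subsection{Straightening the pieces}

\begin{lemma}\label{straight}
With boundary foliations in $\F$, every solid piece is a thin tube together with a bridge, and every nontrivial thick piece is a bridge.
\end{lemma}

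\pf For solid pieces this follows from Lemmas~\ref{solid} and \ref{bridge}(c). Let $Y$ be a nontrivial thick piece, with $A=S^1_y\times[0,1]_t$ as in Lemma~\ref{strip}. There are $\delta(T_1)(f)-n_v$ boundary-parallel arcs on $A$, all at $T_1$. This number equals $|e(Y)(f)|$, so they all cut off half-disks of one sign.

Write the dividing set as $\{u=0\}$. We may assume that it is transverse to the circles $\{t=\mathrm{const}\}$ except for one fold on each of these arcs, and that the folds are at distinct levels. Then $u_t$ has the same sign at all folds. For functions $G,H$ on $A$, the form $G\,dy+H\,dt+u\,dz$ on $A\times\R$ is contact if
$$(uH_y-Hu_y)+(Gu_t-uG_t)>0 .$$
Take $G$ vanishing near $\partial A$, of constant sign, and with $Gu_t>0$ at the folds. On a single circle the inequality can be solved for $H$. Take $H=0$ near a fold, take $Hu_y<0$ at the simple zeros of $u$, and let $H/u$ increase quickly between the zeros. The inequality is convex in $H$ and contains no $H_t$, so these solutions patch together.

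By flexibility we may assume that this is the contact form near $A$. We have $G\geq0$, since $G\le 0$ would give the Euler number of a negative layer if there are folds.

So $Y$ has an invariant fibration of class $f$ such that the contact form is nonnegative on the fibres near $\partial Y\cup A\cup cA$. Add a small multiple of a connection form to make it positive there. The tori $T_0$ and $T_1$ stay convex. So do the boundaries of the solid tori into which $A$ and $cA$ cut $Y$. All their foliations now lie in $\F$, and the solid tori have $p\geq1$ as before.

Consider the Euler numbers of $\xi$ on the meridian disks of these solid tori, relative to the lift of $\partial_t$. Up to a common sign they are the nonnegative numbers $p-1-e(D)$. Their sum is the relative Euler number on an annulus of class $g$, which is zero because $Y$ is positive. So each solid torus is positive. By Lemmas~\ref{solid} and \ref{bridge}(c) we may replace it by one transverse to the fibres. Now Lemma~\ref{bridge}(a) applies to $Y$. \eop

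Since $\F(T)$ is connected, Lemma~\ref{bridge}(b) and flexibility allow us to choose the foliation at a convex end of a bridge freely in $\F(T)$.

\subsection{From Legendrian fibres to connections}
Let $m=Q^{-1}(1,\dots,1)$. This vector is positive and $c$-invariant, and $b_vm_v>\sum_wm_w$, where $w$ runs over the neighbours of $v$. For $T\subset\partial P_v$ put
$$x^1_T=m_w/m_v+\eta\ \text{ on the edge } vw,\qquad x^1_T=\eta\ \text{ on a solid piece},$$
with $\eta>0$ so small that $\sum_Tx^1_T<b_v$ for all $v$.

Choose circle actions along the fibres of the $P_v$, reversed by $c$. Any two choices are conjugate by a fibre preserving equivariant isotopy. By \eqref{euler}, a connection form with period $1$ on $f_v$ and boundary slopes $x_T$ has total curvature $b_v-\sum_Tx_T$. It is a contact form when its curvature is positive.

The {\em model} consists of connection forms of positive curvature with slopes $x_T^1$, thin tubes in the solid pieces, and bridges between them. The bridges exist, because on the edge $vw$ the form on $P_w$ has slope less than $m_w/m_v$ as seen from $v$. The isotopy class of a gluing map on an edge is fixed by the homology and the real arcs of the piece. For a tube it is fixed up to translations, which are symmetries of the tube. By convexity and Lemma~\ref{bridge}(b), the model is therefore well defined up to equivariant contactomorphism.

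\medskip
\noindent{\it Proof of Theorem~\ref{rigid}:}
We deform $\xi$ to the model, treating the pairs $\{v,c(v)\}$ in order of decreasing $n_v/m_v$. At each stage the treated $P_v$ carry the model forms and the others carry their Legendrian fibrations. Every solid piece is a thin tube with a bridge. Every thick piece is a bridge, except that a piece between two untreated vertices may be trivial. Lemma~\ref{straight} gives the initial stage.

Let $v$ be the next vertex. For $T\subset\partial P_v$ put
$$x^0_T=p_T/n_v,\qquad x_T=\min(x^0_T,x^1_T),$$
and let $y_T$ be the slope at the far end of the adjacent bridge or trivial thick piece. We claim that $y_T<x^1_T$. This holds for a thin tube and for a treated neighbour. For an untreated neighbour $w$, \eqref{pn} and the order of the vertices give
$$y_T\le n_w/n_v\le m_w/m_v<x^1_T .$$
Hence $y_T<x_T$ at a bridge, and $y_T=x_T=x^0_T$ at a trivial thick piece.

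The Legendrian fibration makes $P_v$ an equivariant $n_v$-fold fibrewise cover of the unit cotangent bundle of $S_v$. For an invariant metric on $S_v$ with curvature $K$, let $\lambda$ and $\vartheta$ be the pull-backs of the Liouville form and the Levi-Civita form. Thus $\xi=\ker\lambda$. If $T$ lies over a circle of total geodesic curvature $\kappa$, then $\vartheta$ has slope $x^0_T+\kappa/2\pi n_v$ on $T$. Comparing total curvatures gives $\sum_Tx^0_T=b_v-\chi(S_v)/n_v$.

Put $\theta_T=n_v(x^0_T-x_T)\geq0$, and mark a point in each disk of $E_v-S_v$. Then
$$\textstyle\chi(S_v)+\sum_T\theta_T=n_v\bigl(b_v-\sum_Tx_T\bigr)>0 .$$
So, by solving a Poisson equation on $E_v$, we find an invariant metric with $K\geq0$ and $K\not\equiv0$ that is a flat cone of angle $2\pi\theta_T$ near each marked point. If $\theta_T=0$, the cone is a half-cylinder. Cut off the ends along circles, and use this metric on $S_v$. Then $\vartheta$ has boundary slopes $x_T$.

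Choose an anti-invariant 1-form $\tau$ on $S_v$, vanishing along the boundary, with $*d\tau>0$ wherever $K=0$. Put
$$\alpha_b=\vartheta+\varepsilon\tau+b\lambda,\qquad b\geq0 .$$
The structure equations of the metric give
$$\alpha_b\wedge d\alpha_b=\bigl(K+\varepsilon*\!d\tau+b^2+b\,\varepsilon\,\tau(\mathbf e)\bigr)\,\vartheta\wedge\mathrm{area},$$
where $\mathbf e$ is a unit vector depending on the point of $P_v$. For small $\varepsilon>0$ we have $K+\varepsilon*\!d\tau>\varepsilon^2|\tau|^2/4$. Then $\alpha_b$ is a contact form for every $b\geq0$.

On $T$, with arc length $s$ and fibre angle $\varphi$, the form $\alpha_b$ restricts to
$$d\varphi+(k+b\cos\varphi)\,ds ,$$
where $k\le0$ is the constant geodesic curvature. For $b>|k|$ this lies in $\F(T)$ and has slope $x^0_T$. For $b\le|k|$ its rotation is governed by $-\sqrt{k^2-b^2}$, so its slope lies in $[x_T,x^0_T]$.

As $b\to\infty$, $\ker\alpha_b$ tends to $\xi$. So by flexibility we may replace $\xi$ on $P_v$ by $\ker\alpha_b$ with $b$ large. Now decrease $b$ to a small positive value. The bridges follow by Lemma~\ref{bridge}(b), since the slopes stay above $y_T$. At a trivial thick piece $k=0$, so the boundary stays convex with the same dividing set.

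Since $\alpha_0$ is contact and $b$ is small, we can next cut off $b\lambda$, keeping it only in collar neighbourhoods of the tori that meet trivial thick pieces. These neighbourhoods are transverse to the fibres. Their inner slopes exceed $x^0_T$, because $\alpha_0$ has positive curvature. So by Lemma~\ref{bridge}(a) they are bridges, and we move them into the adjacent pieces.

What remains of $P_v$ carries a multiple of a connection form of positive curvature, with all slopes above the $y_T$. Join it linearly to the model form. The slopes stay above the $y_T$, so the bridges follow again. No edge joins $v$ to $v$ or to $c(v)$, so the far ends of the bridges have not moved. This completes the step, and after the last step we have the model. \eop

\begin{remark}
Leaving out the involution, the same proof shows that a tight contact structure on a singularity link is Milnor fillable if and only if it satisfies (N1)--(N3).
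\end{remark}

\section{Construction via surface singularities}\label{constr}

It remains to realize the smooth involution. We first determine how it acts on the fibres.

\begin{lemma}\label{reverse}
Let $\xi$ be the contact structure on the link $M$ of $X$, and let $c^*\xi=-\xi$. Suppose $c$ is isotopic to a diffeomorphism that preserves the plumbing structure and the orientations of the fibres. Then $X$ is smooth or a rational double point.
\end{lemma}

\pf The map $c$ extends to a diffeomorphism $\Phi$ of a neighbourhood $W$ of the exceptional divisor, permuting the oriented curves $E_v$. By adjunction, $\Phi$ preserves the canonical cycle $K_W=\sum k_vE_v$.

Let $\omega$ be a K\"ahler form on $W$. The areas $a_v$ of the $E_v$ can be any positive rational numbers. Both $\omega$ and $\omega'=-\Phi^*\omega$ weakly fill the cooriented structure $\xi$, and their first Chern classes are $-K_W$ and $K_W$. So their relative spin$^c$ structures differ, rationally, by $K_W$.

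Kronheimer and Mrowka \cite[Theorems 1.1 and 1.2]{km} show that the spin$^c$ structure of $\omega'$ has a nonzero monopole invariant, and hence that $[\omega]$ is nonnegative on this difference. Thus $\sum k_va_v\geq0$ for every choice of areas. So all $k_v\geq0$, which means that $X$ is smooth or a rational double point. \eop

\begin{prop}\label{realize}
If $(M,c)$ has a Milnor fillable real contact structure $\xi$, then $(M,c)$ is the link of a real singularity.
\end{prop}

\pf Suppose first that $\pi_1M$ is infinite. By Meeks and Scott \cite{ms}, $c$ preserves a torus decomposition of $M$ and a Seifert fibration on each part, unless $M$ is a Sol torus bundle. In that case $c$ is conjugate to an affine map. In suitable coordinates $c$ is affine on the collars of the tori and on the neighbourhoods of the singular fibres. The plumbing structure is obtained by inserting there the chains determined by convex hulls of lattice points \cite{pp}. So it can be chosen $c$-invariant. By Lemma~\ref{reverse}, $c$ reverses the fibres, and therefore also the orientations of the base surfaces.

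Give the base surfaces complex structures for which $c$ is antiholomorphic. Invariant connections make the associated line bundles holomorphic, with an antiholomorphic lift of $c$. The gluing maps of the tori are equivariantly isotopic to affine maps. So they are realized by holomorphic plumbing, $(z,w)\sim(w,z)$, in coordinates that are real or are exchanged by $c$. We obtain a complex surface with an antiholomorphic involution and a negative definite divisor. Contracting the divisor \cite{gr} gives a real singularity with link $(M,c)$.

Now let $\pi_1M$ be finite. By \cite{dl} and the rigidity of spherical space forms, $M=S^3/G$ with $G\subset U(2)$, and $c$ is induced by an element of $SO(4)$ normalizing $G$. The group $SO(4)$ acts by rotations on the 2-sphere of positive orthogonal complex structures on $\R^4$. The subgroup $U(2)$ fixes the standard structure $J$, and the kernel of the action is $SU(2)$.

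If $G\not\subset SU(2)$, then $c$ preserves the axis of the rotations induced by $G$. So $c$ is holomorphic or antiholomorphic on $\C^2/G$. Lemma~\ref{reverse} excludes the first case.

If $G\subset SU(2)$, then $c$ induces a rotation of order at most two. If the order is two, it reverses some $J'$, and $(\R^4,J')/G$ is the required singularity.

Suppose finally that the rotation is trivial. The Reeb fields of three orthogonal complex structures give a $c$-invariant frame of $TM$. In this frame the unit normal of $\xi$ is a map $u\colon M\to S^2$ with $u\circ c=-u$. By (N1) it is null-homotopic, since the standard contact structure corresponds to a constant map. So $u$ lifts through the Hopf map to $\tilde u\colon M\to S^3\subset\mathbb H$, and $\tilde u\circ c=\mu\,\mathbf j\,\tilde u$ for some $\mu\colon M\to U(1)$. From $c^2=\mathrm{id}$ and $\mathbf j^2=-1$ we get $\mu\circ c=-\mu$. Since $H^1(M;\Z)=0$, we can write $\mu=e^{i\phi}$. Then $\phi\circ c-\phi$ is a nonzero constant, which contradicts $c^2=\mathrm{id}$. \eop

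For infinite $\pi_1M$, the proof shows that an involution of a link is the conjugation of a real singularity exactly when it reverses the fibres of its invariant plumbing structure.

\medskip
\noindent{\it Proof of Theorems~\ref{main} and \ref{unique}:}
Let $\xi$ be a Milnor fillable real contact structure on $(M,c)$. By Proposition~\ref{realize}, $(M,c)$ is the link of a real singularity $X$. By Lemma~\ref{three}, every Milnor fillable real contact structure on $(M,c)$ is tight and satisfies (N1)--(N3) for the plumbing of $X$. This includes $\xi$ and the contact structure of $X$. By Theorem~\ref{rigid} they are all equivariantly contactomorphic. The converse statements are immediate. \eop

\noindent{\it Proof of Corollary~\ref{lens}:}
On a lens space, the universally tight structures are exactly the Milnor fillable ones \cite{gi2,ho}. So the first claim follows from Theorem~\ref{main}.

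By the proof of Proposition~\ref{realize}, the singularity is $\C^2/\Z_p$ with an involution induced by an antilinear isometry. If there are real points, we can choose this isometry to be an involution. If $\Z_p$ acts by scalars, it is unitarily conjugate to $(\bar z,\bar w)$. Otherwise it preserves or exchanges the coordinate axes, and a diagonal change of coordinates gives one of the two stated forms. The second normalizes $\Z_p$ only if $q^2\equiv1\pmod p$. \eop

\begin{remark}
The only tight structure on $L(p,p-1)$ is Milnor fillable. So each real structure on it has at most one real tight structure up to equivariant contactomorphism. In particular, the two structures of type $A$ that are left undistinguished in \cite{oo} are equivalent in this sense.

We have not used the classification results of \cite{oo}, and we differ from its April 2021 version on two points. First, the standard model contains $c_1$-real tight basic slices, bounded by invariant convex graphs. Second, for $p>2$ a real structure of type $B$ on $L(p,1)$ is never real Milnor fillable. It acts trivially on $\pi_1$, whereas the involutions of Corollary~\ref{lens} act by $-1$ when $q=1$.
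\end{remark}

\end{document}
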